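# Global well-posedness and relaxation for Poiseuille flow of the inertial Ericksen–Leslie system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poiseuille flow of a nematic liquid crystal with director inertia is governed by a parabolic equation coupled to a quasilinear wave equation. Smooth solutions can form cusps in finite time. Weak solutions were known to exist past the cusps under a compatibility condition on the data, but their uniqueness was open. We prove that all data in the energy space generate exactly one global weak solution that is conservative, in the sense of the local balance laws for wave energy and wave momentum. The solution depends continuously on the data, with a Lipschitz estimate in $L^2$. Its shear stress belongs to $H^1$ for positive times, and its energy tends to zero. The result holds for general Leslie and Frank coefficients.

## 1. Introduction

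For a velocity $(0,0,u(t,x))$ and a director $(\sin\theta,0,\cos\theta)$, the full Ericksen–Leslie system reduces to
$$
\begin{aligned}
&u_t=\sigma_x,\qquad \sigma=g(\theta)u_x+h(\theta)\theta_t,\\
&\theta_{tt}+\gamma_1\theta_t=c(\theta)\big(c(\theta)\theta_x\big)_x-h(\theta)u_x,
\end{aligned}\qquad x\in\mathbb R. \tag{1.1}
$$
The density and the inertial constant have been scaled to one. We assume that $c,g,h$ are smooth and bounded with all derivatives, and that
$$
0<c_0\le c\le c_1,\qquad \inf g>0,\qquad \inf b>0,\quad\text{where } b:=\gamma_1-h^2/g .
$$
The physical coefficients satisfy these conditions under the Leslie and Parodi relations [CHL, CLS].

### Previous results

- Chen, Huang and Liu [CHL] treated $g=h=1$. They proved cusp formation and constructed weak solutions on each interval $[0,T]$. They point out that uniqueness is missing, and for that reason do not state their theorem on $[0,\infty)$.
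- For general coefficients, Chen and Sofiani [CS] proved cusp formation, and Chen, Liu and Sofiani [CLS] proved existence. The latter assume $u_0,\theta_0\in H^1$, $\theta_1\in L^2$ and $u_0'+(h/g)\theta_1\in H^1\cap L^1$. They obtain an energy inequality and $\sigma/g\in C^\alpha$ for $\alpha<1/4$.
- Existence is also known for boundary value problems [CHZ] and for an axisymmetric one-constant model [CHXZ]. Uniqueness is known for regular solutions, locally in time or for small data [JL].
- For the uncoupled equation $\theta_{tt}=c(c\theta_x)_x$, conservative solutions exist [BZ, HR], are unique [BCZ], and are stable in a transport metric [BC].

The uncoupled theory rests on a local semilinear system with smooth coefficients in characteristic coordinates. For (1.1) that system contains the stress $\sigma$, which is nonlocal and was only known to be Hölder continuous. To my knowledge, no uniqueness, stability or large-time result for (1.1) past the cusps has been proved, even for $g=h=1$.

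### The result

Put $Q_T=(0,T)\times\mathbb R$ and
$$
k=\frac hg,\quad \kappa=\frac{c'}{4c},\quad R=\theta_t+c\theta_x,\quad S=\theta_t-c\theta_x,\quad D_\pm\mu=\partial_t\mu\pm\partial_x(c\mu).
$$
The director equation is the case $F=\sigma$ of
$$
\theta_{tt}-(c^2\theta_x)_x+cc'\theta_x^2=f:=-b\theta_t-kF. \tag{1.2}
$$

**Definition.** Let $F\in L^2(Q_T)$. A *conservative wave* with force $F$ and data $(\theta_0,\theta_1)\in H^1\times L^2$ is a triple $(\theta,\mu_-,\mu_+)$ with the following properties.

1. $\theta\in L^\infty_tH^1_x$, $\theta_t\in L^\infty_tL^2_x$, and (1.2) holds in distributions with $(\theta,\theta_t)(0)=(\theta_0,\theta_1)$.
2. The $\mu_\pm(t)$ are measurable families of measures of bounded mass. For a.e. $t$,
$$\mu_-=R^2dx+\nu_-,\qquad \mu_+=S^2dx+\nu_+,\qquad \nu_\pm\ge0,\qquad c'(\theta)\nu_\pm=0 .$$
3. Put $N_-=2Rf\,dx-b\nu_-$ and $N_+=2Sf\,dx-b\nu_+$. In distributions, with initial values $R_0^2dx$ and $S_0^2dx$,
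$$
D_+\mu_++D_-\mu_-=N_++N_-,\qquad D_+\frac{\mu_+}{c}-D_-\frac{\mu_-}{c}=\frac{N_+-N_-}{c}. \tag{1.3}
$$

A *conservative solution* of (1.1) consists of a function $u\in C_tL^2_x\cap L^2_tH^1_x$ with $u_t=\sigma_x$ and $u(0)=u_0$, and a conservative wave with force $F=\sigma$.

The laws (1.3) are the balances of wave energy and wave momentum. Smooth finite-energy solutions satisfy them with $\nu_\pm=0$. Condition 2 is the usual condition on concentrated energy [BZ, BCZ].

**Theorem.** Let $(u_0,\theta_0,\theta_1)\in\mathcal H:=L^2\times H^1\times L^2$.

**(a) Existence and uniqueness.** There is a conservative solution on $[0,\infty)$. Every conservative solution on an interval $[0,T]$ with the same data is its restriction.

**(b) Stability.** Let $\delta$ denote the difference of two solutions whose data have norm at most $K$ and distance $d_0$ in $\mathcal H$. Then
$$
\sup_{t\le T}\|\delta\theta\|_{L^2}+\|\delta u\|_{L^2(Q_T)}+\|\delta\sigma\|_{L^2(Q_T)}\le C_{K,T}\,d_0,
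$$
$$
\sup_{t\le T}\big(\|\delta u\|_{L^2}+\|\delta\theta\|_{L^\infty}\big)\le C_{K,T}\,d_0^{1/2}.
$$
If the data converge in $\mathcal H$, the solutions converge in $\mathcal H$ at every time at which the limit has $\nu_\pm=0$.

**(c) Regularity of the stress.** For every $T$, $t\sigma\in H^1(Q_T)\cap L^\infty(0,T;H^1)$.

**(d) Energy identity and relaxation.** The energy $\mathcal E=\frac12\|u\|_2^2+\frac14(\mu_-+\mu_+)(\mathbb R)$ satisfies
$$
\mathcal E(t)+\iint_{Q_t}\Big(\frac{\sigma^2}{g}+b\theta_t^2\Big)+\frac14\int_0^t\!\!\int b\,d(\nu_-+\nu_+)=\mathcal E(0),
$$
and $\mathcal E(t)\to0$ as $t\to\infty$. In particular $u,\theta_t,\theta_x\to0$ in $L^2$.

Uniqueness is asserted among conservative solutions, not among all weak solutions. A selection condition is already needed for the uncoupled equation [BCZ].

### Method

As in [CHL, CLS], we seek $\sigma$ as a fixed point of the map that sends a force to the resulting stress. We show that this map is a contraction. There are three new steps.

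- An explicit corrector removes the singular part of the stress equation and gives (c).
- With this regularity, the characteristic system is Lipschitz stable with respect to the force in $L^1_tL^2_x$.
- A duality argument converts this stability into an $L^2$ estimate for the stress.

The characteristic system is that of [BZ, CHL], written in Cartesian rather than polar variables. The energy coordinate and the exponential weight in §5 come from [BCZ]. Replacing a Lipschitz bound by a maximal function follows Crippa and De Lellis [CD].

We use the following standard inequality [H]. If $v\in H^1(\mathbb R^2)$, then for $z,\tilde z$ outside a null set
$$
|v(z)-v(\tilde z)|\le C|z-\tilde z|\big(\mathcal M|\nabla v|(z)+\mathcal M|\nabla v|(\tilde z)\big). \tag{1.4}
$$
Here $\mathcal M$ is the maximal operator, which is bounded on $L^2$. For a coefficient $a$ we write $\hat a(\theta)=\int_0^\theta a$.

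## 2. Consequences of the balance laws

In §§2–3 we fix a conservative wave. Constants depend only on the coefficients, on $T$, and on bounds for the data and for $\|F\|_{L^2}$.

We first record some routine facts. The function $\theta$ is bounded and $\frac12$-Hölder, and $R,S$ are weakly continuous in time with values in $L^2$. Equation (1.2) may be tested with functions in $H^1\cap L^\infty$, and it can be written as
$$
D_-R=D_+S=w:=f-\kappa(R-S)^2. \tag{2.1}
$$
By (1.3), after a change on a null set of times, $\mu_\pm$ are continuous on $[0,T]$ against bounded continuous functions. Their total mass $M=(\mu_-+\mu_+)(\mathbb R)$ satisfies
$$
M'=-\int b\,d(\nu_-+\nu_+)-4\int(b\theta_t^2+kF\theta_t)\le C\|F(t)\|_2^2, \tag{2.2}
$$
where $C$ depends only on the coefficients.

Let $\rho_\varepsilon\ge0$ be a standard even mollifier in $x$, supported in $[-\varepsilon,\varepsilon]$. Put $H_\varepsilon(x)=\int_{-\infty}^x\rho_\varepsilon$ and $\theta_\varepsilon=\rho_\varepsilon*\theta$. The quantity
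$$\varpi_\varepsilon(t)=\sup_x\int_{x-\varepsilon}^{x+\varepsilon}(R^2+S^2)$$
is bounded and tends to $0$ for each $t$. By Cauchy–Schwarz,
$$
\Big(\operatorname*{osc}_{[x-\varepsilon,x+\varepsilon]}\theta\Big)\ \rho_\varepsilon*(|R|+|S|)(x)\le C\varpi_\varepsilon(t). \tag{2.3}
$$
Consequently
$$
S^\varepsilon:=(\partial_t-c\partial_x)\theta_\varepsilon=\rho_\varepsilon*S+O(\varpi_\varepsilon),\qquad R^\varepsilon:=(\partial_t+c\partial_x)\theta_\varepsilon=\rho_\varepsilon*R+O(\varpi_\varepsilon). \tag{2.4}
$$

**Lemma 2.1.**

1. $\int_0^T\!\int\rho_\varepsilon*\mu_+\,d\mu_-\,dt\le C$ and $\|RS\|_{L^2(Q_T)}\le C$.
2. $D_\mp\mu_\mp=\Gamma_\mp:=N_\mp\pm2\kappa(R^2S-RS^2)\,dx$, and $\int_0^T|\Gamma_\mp|(\mathbb R)\,dt\le C$.
3. The function $q=(1-\partial_x^2)^{-1}[k\kappa(R^2+S^2)]$ has norm at most $C$ in $H^1(Q_T)\cap L^\infty_tH^1_x$.

*Proof.* (1) Put $e=\mu_++\mu_-$ and $n=\mu_+-\mu_-$. Consider the interaction functional of Glimm–Bony type
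$$
I(t)=\iint H_\varepsilon(x-y)\,de(x)\,\frac{dn(y)}{c(y)},
$$
where $c(y)$ means $c(\theta(t,y))$. It is bounded, and by (1.3)
$$
I'=\iint\rho_\varepsilon(x-y)\Big[\frac{c(x)}{c(y)}\,dn(x)\,dn(y)-de(x)\,de(y)\Big]+O(1+\|F(t)\|_2).
$$
Symmetrizing in $x,y$ replaces $c(x)/c(y)$ by
$$1+\frac{(c(x)-c(y))^2}{2c(x)c(y)}=1+O(|x-y|).$$
Since $|x|\rho_\varepsilon(x)\le C$, we get
$$I'=-4\int\rho_\varepsilon*\mu_+\,d\mu_-+O(1+\|F(t)\|_2).$$
Integration gives the first bound, and Fatou's lemma gives the second.

(2) By (1), (2.4) and Jensen's inequality, $S^\varepsilon$ is bounded in $L^2(d\mu_-dt)$ and $R^\varepsilon$ is bounded in $L^2(d\mu_+dt)$. Multiply the momentum law by $c_\varepsilon=c(\theta_\varepsilon)$:
$$
D_+\frac{c_\varepsilon\mu_+}{c}-D_-\frac{c_\varepsilon\mu_-}{c}=\frac{c_\varepsilon}{c}(N_+-N_-)+\frac{c'(\theta_\varepsilon)}{c}(R^\varepsilon\mu_+-S^\varepsilon\mu_-).
$$
In the last term the contributions of $\nu_\pm$ tend to zero, because $c'(\theta_\varepsilon)\to c'(\theta)$ uniformly and $c'(\theta)\nu_\pm=0$. The rest of that term tends to $4\kappa(RS^2-R^2S)$ by Vitali's theorem. Combining the limit with the energy law gives (2). The bound on $\Gamma_\mp$ follows from (1).

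(3) Let $A=k\kappa$. Then $A(\theta)(R^2+S^2)\,dx=A(\theta)e$. The energy law gives
$$
\partial_t[A(\theta_\varepsilon)e]=-\partial_x[cA(\theta_\varepsilon)n]+A(\theta_\varepsilon)(N_++N_-)+A'(\theta_\varepsilon)(R^\varepsilon\mu_++S^\varepsilon\mu_-).
$$
The total variations of the measures appearing on the right are bounded in $L^2(0,T)$. The operator $(1-\partial_x^2)^{-1}$ maps finite measures boundedly into $H^1$. Apply it and let $\varepsilon\to0$. ∎

## 3. Regularity of the stress

Given the wave, Lions' theorem gives a unique $u\in C_tL^2_x\cap L^2_tH^1_x$ with $u_t=(gu_x+h\theta_t)_x$ and $u(0)=u_0$. Let $\sigma=gu_x+h\theta_t$; we do not yet assume $\sigma=F$. Then
$$
\tfrac12\tfrac{d}{dt}\|u\|_2^2=-\int\sigma^2/g+\int k\sigma\theta_t. \tag{3.1}
$$
Together with (2.2), this gives a constant $C_1$, independent of $F$, such that
$$
\|\sigma\|^2_{L^2(Q_\tau)}\le C_1+C_1\int_0^\tau\|F\|^2_{L^2(Q_t)}\,dt\qquad(\tau\le T). \tag{3.2}
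$$

Let $\mathcal W_\tau=H^1_tL^2_x\cap L^2_tH^2_x\cap C_tH^1_x$ on $Q_\tau$. We need the following linear fact.

**(P)** Let $a\in L^\infty_tL^2_x$ and $f_0\in L^2(Q_\tau)$. The problem $\phi_t-g\phi_{xx}+a\phi=f_0$, $\phi(0)=0$, has a unique solution in $\mathcal W_\tau$. It satisfies $\|\phi\|_{\mathcal W_\tau}\le C\|f_0\|_2$, uniformly for $\tau\le T$. The same holds for the time-reversed problem.

Indeed, multiply by $\phi-\phi_{xx}$ and use $\|a\phi\|_2\le C\|a\|_2\|\phi\|_{H^1}$. Gronwall's lemma gives the estimate. Existence follows by the method of continuity from the heat equation.

Let $\phi\in\mathcal W_\tau$ with $\phi(\tau)=0$. Test $u_t=\sigma_x$ with $\phi_x$, substitute $u_x=\sigma/g-k\theta_t$, and test (1.2) with $k(\theta)\phi$. With $\Pi_0=\widehat{kc^2}(\theta)$ and $\ell=k'+2k\kappa$, this gives
$$
\begin{aligned}
\iint\sigma\Big(\frac{\phi_t}{g}+\phi_{xx}\Big)={}&\int\big[u_0\phi_x(0)-k(\theta_0)\theta_1\phi(0)\big]-\iint\Pi_0\,\phi_{xx}\\
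&-\iint\phi\,\big[\ell RS-k\kappa(R^2+S^2)+kf\big].
\end{aligned} \tag{3.3}
$$

Define the space $\mathcal X$ by the norm
$$
\|F\|_{\mathcal X}=\|F\|_{L^2(Q_T)}+\|F\|_{L^1_tL^\infty_x}+\|tF\|_{H^1(Q_T)}.
$$

**Proposition 3.1.** $\|\sigma\|_{\mathcal X}+\|t\sigma\|_{L^\infty_tH^1_x}\le C$.

Note that $C$ depends on $F$ only through $\|F\|_{L^2}$.

*Proof.* Let $\Pi=\Pi_0+q$ and $W=\sigma+\Pi$. By Lemma 2.1, $\Pi$ is bounded in $H^1(Q_T)\cap L^\infty_tH^1_x$. Identity (3.3) gives
$$
(W/g)_t-W_{xx}=f_1:=\ell RS+kf-q+(\Pi/g)_t,\qquad \|f_1\|_{L^2(Q_T)}\le C .
$$
Testing with $t\phi$, we obtain, for all $\phi\in\mathcal W_T$ with $\phi(T)=0$,
$$
\iint tW\,(\phi_t/g+\phi_{xx})=-\iint(tf_1+W/g)\,\phi .
$$
By (P) there is $V\in\mathcal W_T$ with $V(0)=0$ and $(V/g)_t-V_{xx}=tf_1+W/g$. It satisfies the same integral identity as $tW$. By the backward form of (P), the functions $\phi_t/g+\phi_{xx}$ fill $L^2(Q_T)$. Hence $tW=V$, and $t\sigma$ is bounded in $H^1(Q_T)\cap L^\infty_tH^1_x$.

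Finally, $\iint tW_x^2\le\|W\|_2\|tW_{xx}\|_2\le C$, so $\|t^{1/2}\sigma_x\|_{L^2}\le C$. Integrating
$$\|\sigma(t)\|_\infty\le Ct^{-1/4}\|\sigma(t)\|_2^{1/2}\|t^{1/2}\sigma_x(t)\|_2^{1/2}$$
and using Hölder's inequality gives the bound in $L^1_tL^\infty_x$. ∎

## 4. The characteristic system

From now on $F\in\mathcal X$, and constants may depend on a bound for $\|F\|_{\mathcal X}$. Extend $F$ to $t>T$ by reflection and a fixed cutoff. The extension vanishes for $t\ge 3T/2$ and satisfies the same bounds on the half-plane $t>0$. Choose a Borel representative with $|F(t,x)|\le\|F(t)\|_\infty$ everywhere.

Fix $m\in L^1(\mathbb R)$ with $m\ge R_0^2+S_0^2$ and $\|m\|_1\le C$. When two solutions are compared, we use one $m$ for both. Let $\xi$ be the inverse of $x\mapsto\int_0^x(1+m)$, and put
$$
\Sigma=\{(X,Y):0\le X-Y\le L\},\qquad L=2c_1T+\|m\|_1+2 .
$$
For $P=(X,Y)$, let $\Delta(P)=\{(X',Y'):Y\le Y'\le X'\le X\}$. A *domain* is a closed set $\Omega\subset\Sigma$ that contains the diagonal and contains $\Delta(P)$ for each $P\in\Omega$.

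The unknowns are $z=(t,x)$, $\theta$ and $\psi_\pm=(\alpha_\pm,\beta_\pm)$. They will satisfy $R=\beta_-/\alpha_-$ and $S=\beta_+/\alpha_+$. Put
$$
j=\alpha_-\alpha_+,\quad \omega=\alpha_+\beta_--\alpha_-\beta_+,\quad \eta=\alpha_+\beta_-+\alpha_-\beta_+,\quad G=\tfrac b2\eta+kF(z)j .
$$
The system is
$$
\begin{aligned}
2c\,t_X&=\alpha_-^2,& 2x_X&=\alpha_-^2,& 2c\,\theta_X&=\alpha_-\beta_-,\\
2c\,t_Y&=-\alpha_+^2,& 2x_Y&=\alpha_+^2,& 2c\,\theta_Y&=-\alpha_+\beta_+,
\end{aligned}\tag{4.1}
$$
$$
\begin{aligned}
2c\,\partial_Y\alpha_-&=\kappa\alpha_+\omega,& 2c\,\partial_Y\beta_-&=-\kappa\beta_+\omega+\alpha_+G,\\
2c\,\partial_X\alpha_+&=\kappa\alpha_-\omega,& 2c\,\partial_X\beta_+&=-\kappa\beta_-\omega-\alpha_-G.
\end{aligned}\tag{4.2}
$$
On the diagonal $X=Y$ we prescribe
$$
z=(0,\xi),\quad\theta=\theta_0(\xi),\quad\psi_-=\sqrt{\xi'}\,(1,R_0(\xi)),\quad\psi_+=\sqrt{\xi'}\,(1,S_0(\xi)).
$$
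Thus $|\psi_\pm|\le1$ there.

A *characteristic solution* on $\Omega$ solves this problem a.e., with $z,\theta$ Lipschitz and $\psi_\pm$ bounded. We require $\psi_-$ to be absolutely continuous in $Y$ for a.e. $X$, and $\psi_+$ to be absolutely continuous in $X$ for a.e. $Y$. By continuity, (4.1) then holds in integrated form on every horizontal and vertical segment.

Direct computation gives
$$
\begin{gathered}
(\alpha_-\beta_-)_Y=-(\alpha_+\beta_+)_X=\frac{\kappa\omega^2+jG}{2c},\\
(\alpha_-^2)_Y=(\alpha_+^2)_X,\qquad(\alpha_-^2/c)_Y=-(\alpha_+^2/c)_X,
\end{gathered}\tag{4.3}
$$
$$
(\beta_+^2)_X-(\beta_-^2)_Y=-\eta G/c,\qquad(\beta_+^2/c)_X+(\beta_-^2/c)_Y=\omega G/c^2. \tag{4.4}
$$
The derivative of an absolutely continuous function vanishes a.e. on its zero set. The equations for $\alpha_\pm$ therefore imply
$$
\kappa\omega=0\quad\text{a.e. on }\{j=0\}. \tag{4.5}
$$

**Lemma 4.1.** A characteristic solution has the following properties.

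1. For fixed $X$, the map $Y\mapsto z$ traces the graph of a function $x_-(t,X)$ with slope $-c$, starting at $\xi(X)$. For fixed $Y$, it traces a graph $x_+(t,Y)$ with slope $c$, starting at $\xi(Y)$. Hence $2c_0t\le\xi(X)-\xi(Y)\le2c_1t$.
2. Any $P,P'\in\Omega$ are joined by a path in $\Omega$, monotone in $X$ and in $Y$, along which
$$\int\big(\alpha_-^2|dX|+\alpha_+^2|dY|\big)\le C|z(P)-z(P')| .$$
3. The function $\theta$ is constant on the fibres of $z$. For Borel $\phi\ge0$,
$$\iint_\Omega\phi(z)\frac{j^2}{2c}\,dX\,dY=\iint_{z(\Omega)}\phi\,dt\,dx. \tag{4.6}$$
4. If $\Omega=\Sigma$, then $t>T$ on $X-Y=L$, and $z(\Sigma)\supset\overline{Q_T}$.
5. $|\psi_\pm|\le C$.

*Proof.* Part (1) is immediate from (4.1).

For (2), let $P=(X,Y)$ and $P'=(X',Y')$ with $X\le X'$. We use straight segments with the following corners.

- If $Y'\le Y$, go through $(X',Y)$. Then $t$ is monotone along the path.
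- If $Y<Y'\le X$, go through $(X,Y')$. Then $x$ is monotone.
- If $Y'>X$, go through $(X,X)$ and $(Y',Y')$. Again $x$ is monotone.

In each case (4.1) gives the bound.

If $z(P)=z(P')$, then $z$ and $\theta$ are constant on this path. So $z$ is injective on the set where it is differentiable with nonzero Jacobian. The Jacobian is $j^2/(2c)$, and the area formula gives (3).

The first claim of (4) follows from (1). For the second, let $(t_0,x_0)\in Q_T$. Choose $P\in\Sigma$ with $\xi(X)=x_0+c_1T+1$ and $\xi(Y)=x_0-c_1T-1$. By (1), the curve $z(\partial\Delta(P))$ winds once around $(t_0,x_0)$, so this point is in the image. The image is closed because $z$ is proper.

For (5), note that $-\eta G\le CF(z)^2j^2$. Integrate the first identity in (4.4) over $\Delta(P)$ and use (4.6). With (1), this gives
$$
\int_Y^X|\psi_+(X,y)|^2dy+\int_Y^X|\psi_-(y,Y)|^2dy\le C .
$$
Also, for each $X$,
$$
\int|F(z)|\alpha_+^2\,dY\le2c_1\|F\|_{L^1_tL^\infty_x}. \tag{4.7}
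$$
Since $|\partial_Y\psi_-|\le C(|\psi_+|^2+|F(z)|\alpha_+^2)|\psi_-|$, Gronwall's lemma bounds $\psi_-$. The bound for $\psi_+$ is symmetric. ∎

Parts (1)–(4) use only (4.1). By (4.6), the product $F(z)j$ does not depend on the representative of $F$.

**Lemma 4.2 (stability).** Consider a characteristic solution on a domain $\Omega$ on which $t\le\tau$, where $\tau\le\infty$. Consider a second one on $\Sigma$, marked by tildes. Put
$$
d=\|\delta\theta_0\|_{H^1}+\|\delta\theta_1\|_2+\int_0^\tau\|\delta F(t)\|_2\,dt .
$$
Let $\Psi_-(X)=\sup_Y|\delta\psi_-|$ and $\Psi_+(Y)=\sup_X|\delta\psi_+|$, with suprema over $\Omega$. Then $\|\Psi_\pm\|_2\le Cd$, and on $\Omega$
$$
|\delta z|\le Ctd,\qquad|\delta\theta|\le C\Theta(X),\qquad\text{where }\ \Theta(X):=|\delta\theta_0(\xi(X))|+\int_{X-L}^X\Psi_+ .
$$
Moreover $\|\Theta\|_{L^2\cap L^\infty}\le Cd$.

*Proof.* Work in $\Omega\cap[-N,N]^2$, so that all norms are finite. No constant will depend on $N$. For $0\le s\le L$, define $\Psi_\pm$ and $\Theta$ using only points with $X-Y\le s$, and set
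$$D(s)=\|\delta\theta_0\|_{H^1}+\|\Psi_-\|_2+\|\Psi_+\|_2 .$$
Then $D(0)\le Cd$. Integrating $\hat c(\theta)_Y=-\alpha_+\beta_+/2$ gives $|\delta\theta|\le C\Theta$. Also $\|\Theta\|_{L^2\cap L^\infty}\le CD(s)$.

*Step 1: $|\delta z|\le CtD(s)$ when $X-Y\le s$.* Fix such a point $P$, and write $t=t(P)$ and $D=D(s)$. For $P'\in\Delta(P)$, let
$$
a(P')^2=\int_{Y'}^{X'}\big(|\delta\alpha_+(X',y)|^2+|\delta\alpha_-(y,Y')|^2\big)\,dy .
$$
By (4.2),
$$|\partial_Y\delta\alpha_-|\le C|\delta\alpha_+|+C|\alpha_+|\big(|\delta\psi_-|+|\delta\psi_+|+|\delta\theta|\big).$$
In $\Delta(P)$ we have $\int\alpha_+^2\,dY\le Ct$. Therefore
$$
|\delta\alpha_-(P')|\le Ca(P')+Ct^{1/2}\big(\Psi_-(X')+D\big),
$$
and symmetrically for $\delta\alpha_+$.

Let $\bar a(r)$ be the supremum of $a(P')$ over $X'-Y'\le r$. The last bounds give $\bar a(r)^2\le C\int_0^r\bar a^2+CtD^2$. Hence $a(P)\le Ct^{1/2}D$.

Now integrate the equation for $z_Y$. Since $\tilde t\le Ct$ by Lemma 4.1(1),
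$$|\delta z(P)|\le Ct^{1/2}a(P)+Ct\|\Theta\|_\infty\le CtD .$$

*Step 2: the force.* Let $v=\tilde F(z)$ and $\tilde v=\tilde F(\tilde z)$. Extend $t\tilde F$ evenly in $t$, and put $K_0=\mathcal M|\nabla(t\tilde F)|+|\tilde F|\in L^2$. We have
$$v-\tilde v=\frac{tv-\tilde t\tilde v}{t}+\tilde v\,\frac{\tilde t-t}{t}.$$
By (1.4), (4.6) and Step 1,
$$
|v-\tilde v|\le CD\big(K_0(z)+K_0(\tilde z)\big)\quad\text{a.e. on }\{j\tilde j\ne0\}.
$$
Let $\alpha_\pm^*$ be whichever of $\alpha_\pm,\tilde\alpha_\pm$ has smaller modulus. Comparing both $\alpha_-\alpha_+^2$ and $\tilde\alpha_-\tilde\alpha_+^2$ with $\alpha_-^*(\alpha_+^*)^2$ gives
$$
\begin{aligned}
|v\alpha_-\alpha_+^2-\tilde v\tilde\alpha_-\tilde\alpha_+^2|\le{}&(|v|\alpha_+^2+|\tilde v|\tilde\alpha_+^2)|\delta\alpha_-|+2(|vj|+|\tilde v\tilde j|)|\delta\alpha_+|\\
&+C|v-\tilde v|\min(|j|,|\tilde j|).
\end{aligned}
$$
Define
$$K=K_0(z)|j|+K_0(\tilde z)|\tilde j|,\qquad \Lambda=1+|v|\alpha_+^2+|\tilde v|\tilde\alpha_+^2 .$$
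By (4.6) and (4.7), $\|K\|_{L^2(\Omega)}\le C$ and $\sup_X\int\Lambda\,dY\le C$. All other terms in (4.2) are smooth functions of bounded quantities. Thus
$$
|\partial_Y\delta\psi_-|\le C\Big[\Lambda|\delta\psi_-|+\Psi_+(Y)+\Theta(X)+K\big(\Psi_+(Y)+D\big)+|\delta F(z)\,\alpha_-|\alpha_+^2\Big]. \tag{4.8}
$$

For the last term put $n(t)=\|\delta F(t)\|_2$, with the convention $0/0=0$. Cauchy–Schwarz and (4.6) give
$$
\int\Big(\int|\delta F(z)\alpha_-|\alpha_+^2\,dY\Big)^2dX\le C\Big(\int_0^\tau n\Big)\iint\frac{|\delta F(z)|^2j^2}{n(t)}\le C\Big(\int_0^\tau n\Big)^2 .
$$

*Step 3: conclusion.* Apply Gronwall's lemma to (4.8) on $s_1\le X-Y\le s_2$, and take the $L^2(dX)$ norm. Adding the symmetric estimate for $\psi_+$, we obtain
$$
D(s_2)\le CD(s_1)+C\big(s_2-s_1+\|K\|_{L^2(s_1\le X-Y\le s_2)}\big)D(s_2)+Cd .
$$
Divide $[0,L]$ into a bounded number of intervals on each of which the coefficient of $D(s_2)$ is at most $1/2$. This gives $D(L)\le Cd$. Let $N\to\infty$. ∎

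Compare a solution on $\Sigma$ with the solution for zero data and zero force, for which $\beta_\pm=0$. The lemma shows that
$$
\beta_-^\sharp(X):=\sup_Y|\beta_-|\quad\text{and}\quad\beta_+^\sharp(Y):=\sup_X|\beta_+|\quad\text{satisfy}\quad\|\beta_\pm^\sharp\|_2\le C. \tag{4.9}
$$

**Proposition 4.3.** For each $F\in\mathcal X$ there is a characteristic solution on $\Sigma$. It defines a conservative wave on $[0,T]$ by
$$
\theta(z(P))=\theta(P),\qquad d\mu_\mp\,dt=z_\#\Big(\frac{\beta_\mp^2\alpha_\pm^2}{2c}\,dX\,dY\Big). \tag{4.10}
$$

*Proof. Construction.* First let $F$ be smooth and compactly supported. Integrate the $Y$-equations for $z,\theta,\psi_-$ and the $X$-equations for $\psi_+$. Contraction in the supremum norm, with $x-\xi(X)$ in place of $x$, gives a solution on a thin strip.

The remaining equations in (4.1) follow by integrating (4.3) over triangles. One obtains the equation for $\hat c(\theta)_X$ first, and then those for $x_X$ and $t_X$. The bound in Lemma 4.1(5) continues the solution to $\Sigma$.

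For general $F$, cut off near $t=0$ and at spatial infinity, and mollify. This gives smooth $F_n$ with uniformly bounded $\mathcal X$-norms on the half-plane and $F_n\to F$ in $L^2$. By Lemma 4.2, $z_n$ and $\theta_n$ converge uniformly, and $\psi_{\pm,n}$ converge boundedly in $L^2_{\rm loc}$.

The limit satisfies (4.1), hence (4.6). For fixed $l$, we have $F_l(z_n)j_n\to F_l(z)j$ in $L^2_{\rm loc}$. Also
$$\|(F_n-F_l)(z_n)j_n\|_2\le C\|F_n-F_l\|_2,\qquad \|(F-F_l)(z)j\|_2\le C\|F-F_l\|_2 .$$
Hence $F_n(z_n)j_n\to F(z)j$ in $L^2_{\rm loc}$, and the limit satisfies (4.2).

*Return to $(t,x)$.* By Lemma 4.1, formula (4.10) defines a continuous function $\theta$ on $\overline{Q_T}$. From (4.1),
$$dt\wedge d\theta=\frac{j\omega}{4c^2}\,dX\wedge dY,\qquad d\theta\wedge dx=\frac{j\eta}{4c}\,dX\wedge dY .$$
Both forms vanish where $j=0$. Integration by parts and (4.6) therefore show that $\theta$ has locally square integrable derivatives, with $R(z)=\beta_-/\alpha_-$ and $S(z)=\beta_+/\alpha_+$ on $\{j\ne0\}$.

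The set $\{j\neq0\}$ contributes $R^2dx$ to $\mu_-$ and $S^2dx$ to $\mu_+$. By (4.5), the remainders $\nu_\pm$ satisfy $c'(\theta)\nu_\pm=0$. Using $t$ as the variable along each characteristic shows that the time slices exist and satisfy $\mu_\pm(t)(I)\le C(1+|I|)$ for every interval $I$.

For a test function $\phi$,
$$\partial_Y\phi(z)=-\frac{\alpha_+^2}{2c}(\phi_t-c\phi_x)(z),\qquad \partial_X\phi(z)=\frac{\alpha_-^2}{2c}(\phi_t+c\phi_x)(z).$$
So, for a function $A(X,Y)$ absolutely continuous in the relevant variable,
$$
D_-\,z_\#\Big(\frac{A\alpha_+^2}{2c}\Big)=-z_\#(A_Y),\qquad D_+\,z_\#\Big(\frac{A\alpha_-^2}{2c}\Big)=z_\#(A_X).
$$
In both cases the initial value is $\xi_\#(A(X,X)\,dX)$.

Taking $A=\alpha_\mp\beta_\mp$ and using (4.3) and (4.5) gives (2.1) with the correct data. Next, $N_\mp\,dt=-z_\#(\alpha_\pm\beta_\mp G/c)$. Taking $A=\beta_\mp^2$ and $A=\beta_\mp^2/c$, and using (4.4), gives (1.3).

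Finally, test the energy law with $e^{-\varepsilon\sqrt{1+x^2}}$ and use $N_++N_-\le CF^2dx$. Letting $\varepsilon\to0$ bounds the total masses, and hence bounds $\theta_t,\theta_x$ in $L^\infty_tL^2_x$. ∎

## 5. Uniqueness for a given force

**Proposition 5.1.** For $F\in\mathcal X$, the wave of Proposition 4.3 is the only conservative wave with the given data.

*Proof.* Let $(\theta,\mu_\pm)$ be any conservative wave. We show that it arises from a characteristic solution.

Take $\varepsilon\to0$ along a fixed sequence. Choose a Borel representative of $S$, and set it equal to zero wherever $\rho_\varepsilon*S^2$ does not converge to $S^2$. Do the same for $R$. Then $S^2\le\liminf\rho_\varepsilon*\mu_+$ for a.e. $t$ and every $x$. Lemma 2.1 gives
$$
\int_0^T\!\!\int S^2\,(dx+d\mu_-)\,dt\le C. \tag{5.1}
$$
Steps 1–3 treat the left-moving family. The other family is symmetric.

*Step 1: the energy coordinate.* Let $y(t,\cdot)$ be the generalized inverse of $x\mapsto x+\mu_-(t)((-\infty,x])$. It is nondecreasing and $1$-Lipschitz, and it pushes $ds$ forward to $dx+\mu_-$. Its derivative $y_s$ is the density of $dx$ with respect to $dx+\mu_-$, evaluated at $y$. In particular $y_s\le(1+R^2(t,y))^{-1}$.

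Write $\Gamma_-=\gamma\,(dx+\mu_-)$ and set
$$
V(t,s)=-c(\theta(t,y(t,s)))+\int_{-\infty}^s\gamma(t,y(t,s'))\,ds' .
$$
Then $V\in L^1_tL^\infty_s$, and $V$ is locally absolutely continuous in $s$. The formula for $\Gamma_-$ and the identity $c_x=2\kappa(R-S)$ give
$$
|V_s|\le\lambda_0(t)+C_2S^2(t,y),\qquad\lambda_0:=C(1+\|F(t)\|_\infty)\in L^1(0,T). \tag{5.2}
$$
We claim that
$$
y_t+Vy_s=-c(\theta(t,y)). \tag{5.3}
$$

Let $y_\varepsilon(t,\cdot)$ be the inverse of $x\mapsto x+H_\varepsilon*\mu_-$. Then $|y_\varepsilon-y|\le\varepsilon$. By Lemma 2.1(2) and the uniform continuity of $c(\theta)$,
$$
\begin{aligned}
\partial_ty_\varepsilon&=-\partial_sy_\varepsilon\,\big[\rho_\varepsilon*(c\mu_-)+H_\varepsilon*\Gamma_-\big](y_\varepsilon)\\
&=-(c+o(1))(1-\partial_sy_\varepsilon)-\partial_sy_\varepsilon\,(H_\varepsilon*\Gamma_-)(y_\varepsilon).
\end{aligned}
$$
Now
$$(H_\varepsilon*\Gamma_-)(y_\varepsilon(s))=\int H_\varepsilon\big(y_\varepsilon(s)-y(s')\big)\,\gamma(y(s'))\,ds' .$$
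The weight $H_\varepsilon$ tends to $1$ where $y(s')<y(s)$, and to $0$ where $y(s')>y(s)$. On the interval where $y(s')=y(s)$, the function $\gamma(y(s'))$ is constant. The identity $y_\varepsilon+(H_\varepsilon*\mu_-)(y_\varepsilon)=s$ shows that the integral of the weight over this interval tends to the length of its part to the left of $s$.

Thus $(H_\varepsilon*\Gamma_-)(y_\varepsilon)\to\int_{-\infty}^s\gamma(y)\,ds'$, dominated by $|\Gamma_-(t)|(\mathbb R)$. Since $\partial_sy_\varepsilon\to y_s$ weakly-$*$, (5.3) follows. We also obtain $y_t\in L^1_tL^\infty_s$ and the joint continuity of $y$.

*Step 2: the flow of $V$.* By Carathéodory's theorem, $\dot s=V(t,s)$ has a solution on $[0,T]$ for every initial value. For any solution, $x(t)=y(t,s(t))$ satisfies $\dot x=-c(\theta(t,x))$. To see this, mollify (5.3) in $s$. The commutator is bounded by the local oscillation of $V(t,\cdot)$, so it tends to zero in $L^1_t$ along the curve.

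Let $s_1\le s_2$ be two solutions. An arbitrary pair reduces to this case by taking its minimum and maximum. For a weight $\chi(t,x)$, (5.3) gives
$$
\frac d{dt}\int_{s_1}^{s_2}\chi(t,y)\,ds=\int_{s_1}^{s_2}(\chi_t-c\chi_x+V_s\chi)\,ds. \tag{5.4}
$$
The function $A_\varepsilon=H_\varepsilon*\mu_+-\int_0^t|\Gamma_+|(\mathbb R)$ is bounded uniformly in $\varepsilon$. By Lemma 2.1(2),
$$(\partial_t-c\partial_x)A_\varepsilon\le-2c_0\,\rho_\varepsilon*\mu_+ .$$
Take $\chi=\exp(C_2A_\varepsilon/(2c_0))$ in (5.4), and call the integral on the left $I_\varepsilon$. By (5.2),
$$
I_\varepsilon'\le\lambda_0I_\varepsilon+C\int_{s_1}^{s_2}\big(S^2-\rho_\varepsilon*\mu_+\big)^+(t,y)\,ds .
$$
The last term tends to zero in $L^1_t$, by (5.1) and dominated convergence. The weight $1/\chi$ gives the corresponding lower bound. Hence
$$
C^{-1}(s_2-s_1)(0)\le(s_2-s_1)(t)\le C(s_2-s_1)(0). \tag{5.5}
$$
So $V$ has a unique flow, and this flow is bi-Lipschitz.

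Let $s(t,X)$ be the solution starting at $\xi(X)+\int_{-\infty}^{\xi(X)}R_0^2$, and put $x_-(t,X)=y(t,s(t,X))$. The map $X\mapsto x_-(t,X)$ is Lipschitz, nondecreasing and onto. By (5.5), $s_X$ is comparable to $\xi'(1+R_0^2(\xi))$, which lies in $(0,1]$ a.e. It follows from (5.1) that $S(t,x_-(t,X))\in L^2(0,T)$ for a.e. $X$.

*Step 3: a linear equation along characteristics.* Put
$$a_0=\partial_Xx_-,\qquad a_1=R(t,x_-)\,a_0,\qquad a_2=s_X-a_0 .$$
The map $x_-(t,\cdot)$ pushes $a_0\,dX$, $a_1\,dX$ and $a_2\,dX$ forward to $dx$, $R\,dx$ and $\mu_-$. Each $a_i$ equals $s_X$ times the density of its image with respect to $dx+\mu_-$. Since $\kappa\nu_-=0$, we have $\kappa a_2=\kappa R^2a_0$ a.e.

Fix $X_1<X_2$ and write $x_i=x_-(t,X_i)$. The time derivatives of $\int_{X_1}^{X_2}a_0$ and $\int_{X_1}^{X_2}(a_0+a_2)$ are the increments of $-c$ and of $V$ between the two curves.

For $a_1$, test (2.1) with $H_\varepsilon(x-x_1)-H_\varepsilon(x-x_2)$. The boundary terms are $O(\varpi_\varepsilon)$ by (2.3). So the derivative of $\int_{X_1}^{X_2}a_1$ is $\int_{x_1}^{x_2}w\,dx$.

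Since $X_1,X_2$ are arbitrary, for a.e. $X$ we obtain
$$
\begin{aligned}
\dot a_0&=-2\kappa(a_1-Sa_0),\\
\dot a_1&=-\kappa(a_2-2Sa_1+S^2a_0)-\tfrac b2(a_1+Sa_0)-kFa_0,\\
\dot a_2&=2\kappa(Sa_2-S^2a_1)-b(a_2+Sa_1)-2kFa_1 .
\end{aligned}
$$
This is a linear system whose coefficients are integrable in $t$. Let $\psi_-(t,X)$ solve
$$
\begin{aligned}
\dot\alpha_-&=-\kappa(\beta_--S\alpha_-),\\
\dot\beta_-&=\kappa S(\beta_--S\alpha_-)-\tfrac b2(\beta_-+S\alpha_-)-kF\alpha_- ,
\end{aligned}\tag{5.6}
$$
with the diagonal data of §4. Then $(\alpha_-^2,\alpha_-\beta_-,\beta_-^2)$ solves the same linear system as $(a_0,a_1,a_2)$, with the same data. The two triples therefore agree. In particular $|\psi_-|\le C$, and for a.e. $(t,X)$
$$
\alpha_-\beta_-=R\alpha_-^2,\qquad\kappa\beta_-^2=\kappa R^2\alpha_-^2. \tag{5.7}
$$
By continuity in $t$, the identities
$$x_2-x_1=\int_{X_1}^{X_2}\alpha_-^2\,dX,\qquad\int_{x_1}^{x_2}R\,dx=\int_{X_1}^{X_2}\alpha_-\beta_-\,dX$$
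hold for every $t$.

*Step 4: the variables $(X,Y)$.* Let $\Omega$ be the set of pairs $Y\le X$ for which $x_-(\cdot,X)$ and $x_+(\cdot,Y)$ meet during $[0,T]$. It is a domain. The meeting point $z(X,Y)$ is unique and Lipschitz, because the two speeds differ by at least $2c_0$. Since $x_\pm(t,\cdot)$ are onto, $z(\Omega)=\overline{Q_T}$. Evaluate $\theta$ at $z(X,Y)$ and $\psi_\pm$ at the time $t(X,Y)$.

Differentiating $x_-(t,X)=x_+(t,Y)$ gives the equations for $z$ in (4.1). The chain rule here follows from Riemann sums and dominated convergence, because $\alpha_\pm$ are bounded and continuous in $t$.

Next, $\partial_Y\psi_-=t_Y\dot\psi_-$, interpreted as zero where $t_Y=0$. The relations (5.7) hold for a.e. $(X,Y)$ with $\alpha_+\ne0$, since $t_Y\ne0$ there. Their counterparts for $\psi_+$ hold a.e. where $\alpha_-\neq0$. We check the first line of (4.2) in four cases.

- If $j\ne0$, substitute $S=\beta_+/\alpha_+$ in (5.6).
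- If $\alpha_-=0\ne\alpha_+$, then $\kappa\beta_-=0$. Both (5.6) and (4.2) reduce to $\partial_Y\alpha_-=0$ and $2c\,\partial_Y\beta_-=\frac b2\alpha_+^2\beta_-$.
- If $\alpha_+=0\ne\alpha_-$, then $\kappa\beta_+=0$, and both sides vanish.
- If $\alpha_+=\alpha_-=0$, both sides vanish.

The second line of (4.2) is symmetric.

It remains to derive the equations for $\theta$. Fix $X$ and $Y_2<Y_1$, and let $t_i=t(X,Y_i)$. For $t_1\le t\le t_2$, put $I_t=[x_+(t,Y_2),x_-(t,X)]$. Test $D_+S=w$ with the mollified indicator of $I_t$.

By (2.3), the left endpoint contributes $O(\varpi_\varepsilon)$. By (2.3) and (2.4), the right endpoint contributes
$$-2c\,(\rho_\varepsilon*S)(x_-)+O(\varpi_\varepsilon)=-2\frac d{dt}\hat c\big(\theta_\varepsilon(t,x_-)\big)+O(\varpi_\varepsilon).$$
The interval $I_{t_2}$ is a point. In the limit,
$$
2\hat c(\theta(X,Y_2))-2\hat c(\theta(X,Y_1))=\int_{Y_2}^{Y_1}(\alpha_+\beta_+)(t_1,Y)\,dY+\int_{t_1}^{t_2}\!\!\int_{I_t}w\,dx\,dt .
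$$
Sum this over a partition of mesh $r$. Since $|I_t|\le Cr$, the last terms add up to at most $C\int_0^T(\varpi_{Cr}+r^{1/2}\|f\|_2)\,dt$, which tends to zero with $r$. Hence $2\hat c(\theta)_Y=-\alpha_+\beta_+$. The $X$-equation is symmetric.

We have obtained a characteristic solution on $\Omega$, and the given wave is recovered from it by (4.10). By Lemma 4.2 with $d=0$, it is the restriction of the solution in Proposition 4.3. ∎

## 6. Lipschitz dependence of the stress

**Proposition 6.1.** Take two sets of data and two forces $F,\tilde F\in\mathcal X$. Let $\theta,\tilde\theta$ be the conservative waves, and let $\sigma,\tilde\sigma$ be the stresses defined in §3. Let $d_0$ be the distance of the data in $\mathcal H$. For $\tau\le T$,
$$
\|\delta\sigma\|_{L^2(Q_\tau)}\le Cd,\qquad d:=d_0+\int_0^\tau\|\delta F(t)\|_2\,dt .
$$

*Proof.* Apply Lemma 4.2 twice, exchanging the two solutions. Its conclusions then hold on $\Omega=\{\min(t,\tilde t)\le\tau\}$. In particular $\delta\psi_\pm$ and $\delta\theta$, as functions of $(X,Y)$, have norm at most $Cd$ in $L^2(\Omega)$.

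*Step 1: the angle in physical coordinates.* Fix $(t_0,x_0)$ with $t_0\le\tau$. Choose $P,P'$ with $z(P)=\tilde z(P')=(t_0,x_0)$. Then
$$
\theta(t_0,x_0)-\tilde\theta(t_0,x_0)=\delta\theta(P)+\big[\tilde\theta(P)-\tilde\theta(P')\big].
$$
By Lemma 4.2, the first term is bounded by $a_1(x_0)$, where
$$
a_1(x_0)^2=C\int_{|x-x_0|\le2L}\big(|\delta\theta_0|^2+|\delta\theta_0'|^2\big)\,dx+C\int_{|\xi(Y)-x_0|\le2L}\Psi_+^2\,dY .
$$
Thus $\|a_1\|_{L^2\cap L^\infty}\le Cd$.

For the second term, note that $|\tilde z(P)-\tilde z(P')|\le r:=Ct_0d$. Join $P$ to $P'$ by the path of Lemma 4.1(2). Along it, $\tilde z$ stays within $Cr$ of $(t_0,x_0)$. By (4.1) and Cauchy–Schwarz, the second term is bounded by $a_2(t_0,x_0)$, where
$$
a_2(t_0,x_0)^2=Cr\sum_\pm\int_{\{p:\ |\tilde x_\pm(t_0,p)-x_0|\le Cr\}}\tilde\beta_\pm^\sharp(p)^2\,dp .
$$
Fubini's theorem and (4.9) give $\|a_2(t_0)\|_2\le Ct_0d$. Since $\|\tilde\sigma\|_{L^2}+\|t\tilde\sigma\|_{L^\infty}\le C$, we conclude that
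$$
\sup_{t\le\tau}\|\delta\theta(t)\|_2+\|\tilde\sigma\,\delta\theta\|_{L^2(Q_\tau)}\le Cd. \tag{6.1}
$$

*Step 2: the energy measures.* Let $A$ be a smooth coefficient, and let $\phi$ vanish for $t>\tau$. We claim that
$$
\Big|\,\delta\!\iint\phi\,A(\theta)\,d\mu_\pm\,dt\Big|\le Cd\,\|\phi\|_*,\qquad\|\phi\|_*:=\|\phi\|_\infty+\|\phi_x\|_{L^1_tL^\infty_x}. \tag{6.2}
$$
Consider $\mu_-$. Put
$$B=A(\theta)\beta_-^2,\qquad \Phi(X,Y)=\int_{\min(t(X,Y),\tau)}^\tau\phi(t',x_-(t',X))\,dt' .$$
By (4.10), the integral in (6.2) equals $\iint_\Sigma B\,\Phi_Y$. The difference is therefore
$$\iint\delta B\,\Phi_Y+\iint\tilde B\,(\delta\Phi)_Y .$$

The function $\Phi_Y$ is supported in $\Omega$ and bounded by $C\|\phi\|_\infty$. By (4.9) and Cauchy–Schwarz, $\|\delta B\|_{L^1(\Omega)}\le Cd$. This bounds the first term.

The bound on $\delta z$ and the bounded speed give $|x_-(t,X)-\tilde x_-(t,X)|\le Cd$ for $t\le\tau$. Hence $|\delta\Phi|\le Cd\|\phi\|_*$ on $\Sigma$. Moreover $\delta\Phi=0$ on $X-Y=L$. By (4.1) and (4.2),
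$$|\tilde B_Y|\le C\big(\tilde\beta_-^2+\tilde\beta_+^2+|\tilde F(\tilde z)\tilde j|^2\big),$$
so $\|\tilde B_Y\|_{L^1(\Sigma)}\le C$. Also $\int|\tilde B(X,X)|\,dX\le C$. Integration by parts in $Y$ bounds the second term and proves (6.2).

*Step 3: the mixed term.* Let $\phi\in\mathcal W_\tau$ with $\phi(\tau)=0$. Extend it by zero for $t>\tau$, and then evenly in $t$. The extension lies in $H^1(\mathbb R^2)$. With $E=\ell\beta_-\beta_+/(2c)$, we have
$$\iint\phi\,\ell RS\,dx\,dt=\iint_\Omega\phi(z)\,jE\,dX\,dY .$$
The difference of the two integrands is at most
$$
|\phi(z)-\phi(\tilde z)|\min(|j|,|\tilde j|)\,|E|+C\|\phi\|_\infty\big(|\delta j|\,|E|+|\delta E|\big).
$$
By (1.4) and (4.6), the factor multiplying $|E|$ in the first term has $L^2$ norm at most $Cd\|\phi\|_{H^1}$. By (4.9), $\|E\|_{L^2}\le C$ and $\|\delta E\|_{L^1(\Omega)}\le Cd$. Hence
$$
\Big|\,\delta\!\iint\phi\,\ell RS\Big|\le Cd\,\|\phi\|_{\mathcal W_\tau}. \tag{6.3}
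$$

*Step 4: duality.* By (P), solve $\phi_t/g(\theta)+\phi_{xx}=\delta\sigma$ with $\phi(\tau)=0$. Subtract the identities (3.3) for the two solutions:
$$
\|\delta\sigma\|^2_{L^2(Q_\tau)}=-\iint\tilde\sigma\,\delta(1/g)\,\phi_t+\delta\big[\text{right side of (3.3)}\big].
$$
Every term is at most $Cd\|\phi\|_{\mathcal W_\tau}$:

- The initial terms are controlled by $d_0$.
- The terms containing $\delta(1/g)$ and $\delta\Pi_0$ are controlled by (6.1).
- The term $k\kappa(R^2+S^2)\,dx=k\kappa(\mu_-+\mu_+)$ is controlled by (6.2).
- The term $\ell RS$ is controlled by (6.3).
- Finally, $kf=-\partial_t\widehat{kb}(\theta)-k^2F$. Integrate the first part by parts and use (6.1). For the second part, use $\|\delta F\|_{L^1_tL^2_x}\le d$ and $\|\tilde F\delta\theta\|_{L^1}\le Cd$.

Since $\|\phi\|_{\mathcal W_\tau}\le C\|\delta\sigma\|_{L^2(Q_\tau)}$, the proposition follows. ∎

## 7. Proof of the Theorem

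**Parts (a) and (c).** Fix $T$. For $F\in\mathcal X$, let $\mathcal TF$ be the stress of the conservative wave with force $F$. Let $\mathcal K$ be the set of $F$ with
$$
\|F\|^2_{L^2(Q_\tau)}\le C_1e^{C_1\tau}\quad(\tau\le T),\qquad\|F\|_{\mathcal X}\le C_3 .
$$
Here $C_3$ is the constant of Proposition 3.1 for forces obeying the first bound. The set $\mathcal K$ is nonempty, and it is closed in $L^2(Q_T)$ by lower semicontinuity. By (3.2) and Proposition 3.1, $\mathcal T\mathcal K\subset\mathcal K$.

Use the equivalent norm $\|F\|_\lambda=\sup_{\tau\le T}e^{-\lambda\tau}\|F\|_{L^2(Q_\tau)}$. Splitting the time integral at $\tau-r$ gives
$$\int_0^\tau\|\delta F\|_2\,dt\le\big(T^{1/2}e^{-\lambda r}+r^{1/2}\big)e^{\lambda\tau}\|\delta F\|_\lambda .$$
Choose $r$ small and then $\lambda$ large. Proposition 6.1 gives
$$
\|\delta\sigma\|_\lambda\le Cd_0+\tfrac12\|\delta F\|_\lambda. \tag{7.1}
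$$
With $d_0=0$, this shows that $\mathcal T$ has exactly one fixed point in $\mathcal K$. The fixed point gives a conservative solution on $[0,T]$.

Conversely, take any conservative solution on $[0,T]$. Its force $\sigma$ lies in $L^2$, so Proposition 3.1 gives $\sigma\in\mathcal X$ and proves (c). Proposition 5.1 then gives $\mathcal T\sigma=\sigma$. By (3.2) and Gronwall's lemma, $\sigma\in\mathcal K$. This proves uniqueness. The solutions for different $T$ therefore agree, and they define a solution on $[0,\infty)$.

**Part (b).** Apply (7.1) and (6.1) with $F=\sigma$ and $\tilde F=\tilde\sigma$. This gives the Lipschitz bounds for $\delta\sigma$ and $\delta\theta$, and also $\|\delta(\sigma/g)\|_{L^2}\le Cd_0$. Next,
$$
\delta u=\delta u_0+\partial_x\!\int_0^t\delta\sigma,\qquad\delta u_t=\partial_x\delta\sigma,\qquad\delta u_x=\delta(\sigma/g)-\partial_t\,\delta\hat k(\theta).
$$
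So $\delta u$ and its space-time gradient are $O(d_0)$ in $H^{-1}(Q_T)$. Nečas' inequality [BF, Ch. IV] states that
$$\|v\|_{L^2}\le C(\|v\|_{H^{-1}}+\|\nabla v\|_{H^{-1}})$$
on a bounded Lipschitz domain. Applying it on the rectangles $(0,T)\times(i,i+1)$ and summing squares gives $\|\delta u\|_{L^2(Q_T)}\le Cd_0$.

The Hölder bounds follow from
$$\|\delta u(t)\|_2^2=\|\delta u_0\|_2^2-2\iint_{Q_t}\delta\sigma\,\delta u_x,\qquad \|\delta\theta\|_\infty^2\le2\|\delta\theta\|_2\|\delta\theta_x\|_2 .$$

Now let the data converge in $\mathcal H$. Estimate (6.2) with $A=1$ and $\phi=\phi(t)$ shows that $M_n\to M$ in $L^1(0,T)$. By (2.2), $M_n$ is bounded in $H^1(0,T)$, so the convergence is uniform. By (2.1), $R_n$ and $S_n$ are equicontinuous in $H^{-1}$. Hence they converge weakly in $L^2$ to $R$ and $S$ at every time. If $\nu_\pm(t)=0$, then
$$\limsup_n\big(\|R_n(t)\|_2^2+\|S_n(t)\|_2^2\big)\le M(t)=\|R(t)\|_2^2+\|S(t)\|_2^2,$$
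and the convergence is strong.

**Part (d).** The energy identity follows from (2.2) and (3.1). It shows that $\mathcal E$ is nonincreasing and that $\nu_\pm(t)(\mathbb R)$ is integrable on $(0,\infty)$. It also shows that $\sigma,\theta_t,u_x,f\in L^2(Q_\infty)$. It therefore suffices to prove
$$\iint_{Q_T}(u^2+c^2\theta_x^2)=o(T)\qquad(T\to\infty).$$
In what follows, constants are independent of $T$.

Let $v=\int_0^t\sigma$. Since $v_t,\theta_t\in L^2(Q_\infty)$, we have
$$\|v(t)\|_2+\|\theta(t)\|_2=o(t^{1/2}),\qquad\|\theta(t)\|_\infty=o(t^{1/4}).$$

From $u=u_0+v_x$ we get $\int u^2=\int uu_0-\int u_xv$. The time integral of the last term is $o(T)$. Given $\varepsilon>0$, choose $\chi\in C_c^\infty$ with $\|u_0-\chi'\|_2\le\varepsilon$. Then
$$\Big|\int uu_0\Big|\le\|u_x\|_2\|\chi\|_2+C\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\iint_{Q_T}u^2=o(T)$.

Finally, test (1.2) with $p(\theta)$, where $p=\hat c/c$. Since $c^2p'+cc'p=c^2$,
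$$
\iint_{Q_T}c^2\theta_x^2=-\Big[\int\theta_t\,p(\theta)\Big]_0^T+\iint_{Q_T}\big(p'(\theta)\theta_t^2+f\,p(\theta)\big).
$$
We have $|p(\theta)|\le C|\theta|$ and $|p'(\theta)|\le C(1+|\theta|)$. By the growth bounds above, the right side is $o(T)$. Hence $\mathcal E(t)\to0$. ∎
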